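\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{Assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Uniqueness and non-uniqueness for stochastic Fokker-Planck equations with rough noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary.} R\"ockner and Russo proved uniqueness in $L^2$ for a one-dimensional stochastic Fokker-Planck equation with a measurable, degenerate, random diffusion coefficient and a multiplicative noise that is Lipschitz in space. We prove uniqueness and an $L^1$-contraction in every dimension for $\frac12$-H\"older noise, and we deduce the same for porous media equations. For nonnegative solutions, bounded measurable noise suffices. Two counterexamples complete these results. For signed solutions, uniqueness can fail when the noise is merely continuous. For probability densities, it can fail in $\bigcap_{p<2}L^p$, even without noise.

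\medskip
{\bf AMS-classification}: 35R60; 60H15; 35Q84; 35A02.

\section{Introduction}

Fix $d\ge1$, $T>0$ and a probability space $(\Omega,\mathcal F,P)$ with a filtration $(\mathcal F_t)$ satisfying the usual conditions. Let $W^i$, $i\ge1$, be independent $(\mathcal F_t)$-Brownian motions. To Borel functions $e^0,e^1,\dots:\R^d\to\R$ we attach the noise
\[
\mu(t,\xi)=\sum_{i\ge1}e^i(\xi)W^i_t+e^0(\xi)t .
\]
Our first assumption is in force throughout. The second is imposed only where stated.

\begin{Assumption}\label{A1}
The random field $a$ on $[0,T]\times\R^d$ is progressively measurable, and for some constant $K$ we have $0\le a\le K$, $|e^0|\le K$ and $\sum_{i\ge1}|e^i|^2\le K$ everywhere.
\end{Assumption}

\begin{Assumption}\label{A2}
$\sum_{i\ge1}|e^i(\xi)-e^i(\xi')|^2\le K|\xi-\xi'|$ for all $\xi,\xi'\in\R^d$.
\end{Assumption}

We study the It\^o equations
\begin{align}
\partial_tz&=\Delta(az)+z\,\partial_t\mu, & z(0)&=x_0,\label{FP}\\
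\partial_tX&=\tfrac12\Delta\psi(X)+X\,\partial_t\mu, & X(0)&=x_0,\label{PME}
\end{align}
in the sense of distributions. Here $\psi$ is nondecreasing and Lipschitz, with $\psi(0)=0$.

R\"ockner and Russo \cite[Theorem 3.1]{RR} showed that, for $d=1$, two measure-valued solutions of \eqref{FP} coincide if their difference lies in $L^2([0,T]\times\R)$ a.s.; see also \cite[Theorem 5.1]{BaRR}. They assume that
\begin{equation}\label{Lip}
e^i\in W^{1,\infty}\ \ (i\ge0),\qquad \sum_{i\ge1}\big(\|e^i\|_\infty^2+\|(e^i)'\|_\infty^2\big)<\infty .
\end{equation}
Their proof is an energy estimate in $H^{-1}$, so it needs each $e^i$ to be a multiplier of that space. We ask how far \eqref{Lip} and the $L^2$ condition can be relaxed, and we obtain four results.
\begin{enumerate}
\item Assumption \ref{A2} can replace \eqref{Lip}, in any dimension, and it yields an $L^1$-contraction (Theorem \ref{TH}). The same holds for \eqref{PME} (Theorem \ref{TP}).
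\item Nonnegative $L^2$-solutions of finite initial mass are unique with no regularity of the noise at all (Theorem \ref{TN}).
\item For signed solutions this is false. Uniqueness fails for a noise with smooth $e^i$ and $\sum\|e^i\|_\infty<\infty$ (Theorem \ref{TC}).
\item The exponent $2$ is optimal in every dimension, even for $\mu=0$ and probability densities with a smooth initial value (Theorem \ref{TI}).
\end{enumerate}
For nonnegative solutions, therefore, no regularity hypothesis remains and the exponent is the best possible. For signed solutions we do not determine the critical regularity between continuity and $C^{1/2}$, and we do not claim that $\frac12$ is optimal.

Without noise, the $H^{-1}$ method goes back to Brezis and Crandall \cite{BC}. It was applied to linear Fokker-Planck equations in \cite{BlRR}, and in \cite{BeR} for any dimension. For nonlinear extensions see \cite{BR}. With noise, the closest result we know beyond \eqref{Lip} is due to Dareiotis, Gerencs\'er and Gess \cite{DGG}. They prove an $L^1$-contraction for entropy solutions of porous media equations of exponent $m$ on the torus, for noise with spatial H\"older exponent larger than $1/\min(m,2)$. They allow nonlinear noise and non-Lipschitz $\psi$, which we do not. On the other hand, they need a strictly increasing $\psi$ with some smoothness, and their theorem does not cover \eqref{FP}.

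In the classical example of non-uniqueness for \eqref{FP}, one of the solutions is a Dirac mass \cite[Remark 3.11]{BlRR}. For uniformly parabolic equations on the line, Krylov \cite{Kr} proved non-uniqueness in $W^{1,2}_p$ for $1<p<3/2$. Dong and Li \cite{DL} recently disproved the a priori $W^{1,2}_p$ estimate for every $p\ne2$. Theorem \ref{TI} uses a degenerate coefficient, but it produces two probability solutions, for all $p<2$ at once. The non-unique probability solutions in \cite{Lu} are caused by a rough drift, which is absent here. We know of no earlier example like Theorem \ref{TC}.

Section \ref{S2} fixes the notation. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the uniqueness theorems, and Sections \ref{S6} and \ref{S7} the counterexamples.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $\la\cdot,\cdot\ra$ for the duality extending the $L^2$ product, and $\|\cdot\|_{\var}$ for the total variation norm. We let $f_\eps$ be the convolution of $f$ with a smooth probability density at scale $\eps$, supported in the ball of radius $\eps$. For $\theta\in(0,1]$ we use the weight
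\begin{equation}\label{w}
w(\xi)=\exp\big(-\theta\sqrt{1+|\xi|^2}\big),\qquad |\Delta w|\le d\theta w .
\end{equation}

\begin{defi}\label{D}
Let $x_0\in\mathcal S'(\R^d)$. A progressively measurable random field $z$ with $\int_0^T\|z(t)\|_2^2\,dt<\infty$ a.s.\ is an {\bf $L^2$-solution} of \eqref{FP} if, for each $\varphi\in C_c^\infty(\R^d)$, a.s.\ and for almost every $t$,
\[
\la z(t),\varphi\ra=\la x_0,\varphi\ra+\int_0^t\la z,a\Delta\varphi+e^0\varphi\ra\,ds+\sum_{i\ge1}\int_0^t\la z,e^i\varphi\ra\,dW^i_s .
\]
For \eqref{PME} the definition is the same, with $\frac12\psi(X)$ in place of $az$.
\end{defi}

\begin{rem}\label{R2}
Since $\sum_{i\geq1}\|e^iz\|_2^2\le K\|z\|_2^2$, the right-hand side defines a continuous process with values in $x_0+H^{-2}$. We always work with this version. If $x_0$ is a finite measure, then $z_\eps$ is a continuous It\^o process in every $H^k$, with
\begin{equation}\label{moll}
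dz_\eps=\big[\Delta(az)_\eps+(e^0z)_\eps\big]dt+\sum_{i\ge1}(e^iz)_\eps\,dW^i .
\end{equation}
\end{rem}

\section{On the uniqueness under H\"older continuous noise}\label{S3}

\begin{theo}\label{TH}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Let $z$ be an $L^2$-solution of \eqref{FP} whose initial value is a finite signed measure. Then, for almost every $t$,
\[
E\|z(t)\|_1\le \exp(t\|e^0\|_\infty)\,\|x_0\|_{\var}.
\]
In particular $z\equiv0$ if $x_0=0$.
\end{theo}

\begin{rem}
\begin{enumerate}
\item[a)] Condition \eqref{Lip} implies our assumptions on the $e^i$. Moreover, the difference $z^1-z^2$ in \cite[Theorem 3.1]{RR} is an $L^2$-solution starting from $0$. So that theorem is a special case of ours.
\item[b)] Assumption \ref{A2} holds for the noise with spatial covariance $\exp(-|\xi-\xi'|)$, which \eqref{Lip} excludes.
\end{enumerate}
\end{rem}

We replace the $H^{-1}$ norm by a Moreau-Yosida regularization, in $H^{-1}$, of a weighted $L^1$ norm. For $\delta,\eta\in(0,1]$ put $\Lambda=\eta-\delta\Delta$ and $\|\phi\|_V^2=\la\Lambda\phi,\phi\ra$ on $H^1$. Let $\|\cdot\|_*$ be the dual norm, so that $\|f\|_*^2\le\eta^{-1}\|f\|_2^2$. For $u\in L^2$ define
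\[
F(u)=\max\big\{\la u,\phi\ra-\tfrac12\|\phi\|_V^2:\ \phi\in H^1,\ |\phi|\le w\big\}.
\]
Let $\phi=\phi(u)$ be the maximizer, and set $r=\Lambda\phi$, $y=u-r$ and $U=\{|\phi|<w\}$.

\begin{lemma}\label{Lobs}
\begin{enumerate}
\item[(a)] $\phi\in H^2$ and $y\phi=w|y|$. On $U$ we have $r=u$. Outside $U$ we have $|\Delta\phi|\le d\theta w$ and $|r|\le(\eta+d\delta)w$.
\item[(b)] $F(u)=\int w|y|+\frac12\|r\|_*^2$, and $F(y'+r')\le\int w|y'|+\frac12\|r'\|_*^2$ for all $y',r'\in L^2$.
\item[(c)] If $u_n\to u$ in $L^2$, then $r(u_n)\to r(u)$ strongly in $H^{-1}$ and weakly in $L^2$.
\item[(d)] For fixed $u$, as $\delta,\eta\to0$, we have $F(u)\to\int w|u|$ and $\|r\|_2\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the classical regularity for the obstacle problem \cite{BS}. We recall the argument. Solve $\Lambda\phi_n+y_n=u$ with $y_n=n(\phi_n-w)^+-n(\phi_n+w)^-$. Testing with $y_n^\pm$ gives $\|y_n^\pm\|_2\le\|u\|_2+\|\Lambda w\|_2$. Along a subsequence, $y_n\to y$ weakly in $L^2$ and $\phi_n\to\phi$ weakly in $H^2$, with $|\phi|\le w$. The inequality $y_n\phi_n\ge w|y_n|$ passes to the limit, so $y\phi=w|y|$. Hence $\la u-\Lambda\phi,\phi'-\phi\ra\le0$ for every admissible $\phi'$, and $\phi$ is the maximizer. It follows also that $y=0$ on $U$. Outside $U$ we have $\Delta\phi=\pm\Delta w$ a.e., and (a) follows from \eqref{w}.

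The identity in (b) follows from (a) and $\|r\|_*=\|\phi\|_V$. The inequality follows from the definition of $F$.

For (c), note that $\phi$ is the $V$-projection of $\Lambda^{-1}u$ on a closed convex set. So $u\mapsto r$ is a contraction for $\|\cdot\|_*$. By (a) we also have $|r|\le|u|+(1+d)w$.

For (d), we have $F(u)\le\int w|u|$. The competitors $w\chi$, with $\chi\in C_c^\infty$ and $|\chi|\le1$, show that $F(u)\to\int w|u|$. Since
\[
\tfrac12\|r\|_*^2=\la u,\phi\ra-F(u)\le\int w|u|-F(u),
\]
part (b) gives $\int w|y|\to\int w|u|$. By (a),
\[
\int_Uw|u|\le\int w|u|-\int w|y|+(\eta+d\delta)\|w\|_2^2\longrightarrow0 .
\]
So $u1_U\to0$ locally in measure, and hence in $L^2$ by dominated convergence. Finally $\|r\|_2\le\|u1_U\|_2+(\eta+d\delta)\|w\|_2$.
\end{proof}

\begin{lemma}\label{Lmult}
Under Assumption \ref{A2} there is $C=C(K,d)$ such that, for $f\in L^2$ and $\ell>0$,
\[
\sum_{i\ge1}\|e^if\|_*^2\le C\frac\ell\eta\|f\|_2^2+C\Big(1+\frac{\delta}{\eta\ell}\Big)\|f\|_*^2 .
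\]
\end{lemma}

\begin{proof}
We have $\sum|e^i-e^i_\ell|^2\le K\ell$, $\sum|e^i_\ell|^2\le K$ and $\sum|\nabla e^i_\ell|^2\le C/\ell$. The first bound gives $\sum\|(e^i-e^i_\ell)f\|_*^2\le K\ell\eta^{-1}\|f\|_2^2$. The other two show that
\[
\Big\|\sum e^i_\ell\chi_i\Big\|_V^2\le C\Big(1+\frac\delta{\eta\ell}\Big)\sum\|\chi_i\|_V^2
\]
for every finite family $(\chi_i)$ in $H^1$. Duality then bounds $\sum\|e^i_\ell f\|_*^2$ by the second term.
\end{proof}

Combine this lemma with Lemma \ref{Lobs}(c), letting $\ell\to0$ last. We find that $u\mapsto(e^ir(u))_{i\ge1}$ is continuous from $L^2$ to $\ell^2(H^{-1})$. The same is then true of $u\mapsto(e^iy(u))_{i\geq1}$.

\begin{proof}[Proof of Theorem \ref{TH}]
Let $\tau$ be the first time at which $\int_0^t\|z\|_2^2\,ds$ reaches a given level $N$, and $\tau=T$ if there is no such time.

\emph{Step 1: an It\^o inequality.} Put $u_t=z_\eps(t\wedge\tau)$, and let $\phi_t,r_t,y_t$ be associated with $u_t$. Write the stopped equation \eqref{moll} as $du=f\,dt+\sum g^i\,dW^i$. Then $E\sup_t\|u_t\|_2^2$ and $E\int_0^T\|f\|_2^2\,dt$ are finite. For $s<t$ set
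\[
Y=\sum_{i\ge1}e^i\,(W^i_{t\wedge\tau}-W^i_{s\wedge\tau}),\qquad h=u_t-u_s-y_sY .
\]
We apply Lemma \ref{Lobs}(b) to the decomposition $u_t=y_s(1+Y)+(r_s+h)$. Since $|1+Y|\le1+Y+2Y^4$, we obtain
\[
F(u_t)\le F(u_s)+\int w|y_s|(Y+2Y^4)+\la\phi_s,h\ra+\tfrac12\|h\|_*^2 .
\]
At each point $\xi$ we have $E[Y|\mathcal F_s]=0$ and $E[Y^4|\mathcal F_s]\le C(t-s)^2$. Moreover
\[
h=\int_s^tf\,ds'+\sum_{i\geq1}\int_s^t\big(g^i-1_{\{s'\le\tau\}}e^iy_s\big)\,dW^i_{s'} .
\]
Take expectations and sum over a partition of $[0,t]$. As the mesh tends to $0$, the contributions of $Y^4$ and of $\|\int f\|_*^2$ vanish. By dominated convergence and the continuity just noted,
\[
EF(u_t)\le F(u_0)+E\int_0^{t\wedge\tau}\Big[\la\phi_s,f\ra+\sum_{i\geq1}\|g^i-e^iy_s\|_*^2\Big]ds .
\]

\emph{Step 2: the limit $\eps\to0$.} We have $F(u_0)\le\|x_0\|_{\var}$ and
\[
\la\phi,f\ra=\la\Delta\phi,(az)_\eps\ra+\la\phi,(e^0z)_\eps\ra .
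\]
By Lemma \ref{Lobs}(c), $\phi$ converges strongly and $\Delta\phi=(\eta\phi-r)/\delta$ converges weakly in $L^2$. The integrand is bounded by a multiple of $1+\|z\|_2^2$, uniformly in $\eps$. From now on let $\phi,r,U$ be associated with $z(s)$. Using Fatou's lemma on the left, we get for almost every $t$
\begin{equation}\label{Ito}
E\big[1_{\{t<\tau\}}F(z(t))\big]\le\|x_0\|_{\var}+E\int_0^{t\wedge\tau}\Big[\int(az\Delta\phi+e^0z\phi)+\sum_{i\geq1}\|e^ir\|_*^2\Big]ds .
\end{equation}

\emph{Step 3: choice of the parameters.} Fix $\kappa\in(0,1]$ and take $\eta=\kappa\sqrt\delta$. On $U$ we have
\[
az\Delta\phi=\delta^{-1}az(\eta\phi-z)\le \tfrac14K\kappa^2w^2 .
\]
Outside $U$ we have $az\Delta\phi\le Kd\theta w|z|$. Now use Lemma \ref{Lmult} with $\ell=\sqrt\delta$, together with $\|r\|_*^2=\la r,\phi\ra\le\|w\|_2\|r\|_2$. This gives
\[
\sum_{i\geq1}\|e^ir\|_*^2\le C\kappa^{-1}\big(\|r\|_2^2+\|w\|_2\|r\|_2\big).
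\]
By Lemma \ref{Lobs}(d), the right-hand side tends to $0$ with $\delta$, and it is dominated by a multiple of $1+\|z\|_2^2$. Let $\delta\to0$ and then $\kappa\to0$ in \eqref{Ito}. The integrable function $g(t)=E[1_{\{t<\tau\}}\int w|z(t)|]$ then satisfies
\[
g(t)\le\|x_0\|_{\var}+(Kd\theta+\|e^0\|_\infty)\int_0^tg(s)\,ds\quad\text{for a.e. }t.
\]
Apply Gronwall's lemma, and let $N\to\infty$ and $\theta\to0$.
\end{proof}

\section{Uniqueness of nonnegative solutions under measurable noise}\label{S4}

\begin{theo}\label{TN}
Suppose only that Assumption \ref{A1} holds, and let $x_0$ be a finite nonnegative measure. Then \eqref{FP} has at most one nonnegative $L^2$-solution.
\end{theo}

The proof regularizes the relative entropy $\int(z^1-z^2)^2/(z^1+z^2)$ of two solutions. For relative entropies in linear equations see \cite{MMP}.

\begin{proof}
Let $z^1,z^2$ be two such solutions. Put $z=z^1-z^2$ and $m=z^1+z^2$, so that $|z|\le m$. Testing the equation for $m$ with $w$, and using localization and Gronwall's lemma, we get $E\la m(t),w\ra\le2e^{K(d+1)t}\|x_0\|_{\var}$. Letting $\theta\to0$ shows that $E\int_0^T\|m\|_1\,dt<\infty$.

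\emph{Step 1: the functional.} Let $\delta\in(0,1]$. For a pair $|z|\le m$ in $L^1\cap L^2$ set
\[
A=m+\delta(1-\Delta),\qquad\phi=A^{-1}z,\qquad r=z-m\phi=\delta(1-\Delta)\phi,
\]
\[
\Phi_\delta(z,m)=\tfrac12\la z,\phi\ra=\tfrac12\int m\phi^2+\tfrac\delta2\|\phi\|_{H^1}^2 .
\]
Here $\phi$ is the minimizer in $H^1$ of $\int m(\phi-z/m)^2+\delta\|\phi\|_{H^1}^2$, with $0/0=0$. Truncation shows that $|\phi|\le1$, so $|r|\le2m$. Since $C_c^\infty$ is dense in $L^2(m\,d\xi)$, the minimum tends to $0$ with $\delta$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{r1}
\|r\|_1=\int m|z/m-\phi|\longrightarrow0\qquad(\delta\to0).
\end{equation}
Let $\phi^\eps$ and $r^\eps$ correspond to $(z_\eps,m_\eps)$. Then
\[
A(\phi^\eps-\phi)=z_\eps-z-(m_\eps-m)\phi^\eps .
\]
Hence $\phi^\eps\to\phi$ in $H^1$ and $r^\eps\to r$ in $L^2$. Consequently $\Delta\phi^\eps\to\Delta\phi=\phi-r/\delta$ in $L^2$.

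\emph{Step 2: It\^o's formula.} For $k>d/2$, the function $\Phi_\delta=\frac12\la z,A^{-1}z\ra$ is smooth on the open subset $\{\inf m>-\delta\}$ of $H^k\times H^k$. For $m\geq0$, its derivatives in a direction $(\dot z,\dot m)$ are
\[
D\Phi_\delta=\la\phi,\dot z\ra-\tfrac12\la\phi^2,\dot m\ra,\qquad
D^2\Phi_\delta=\big\la\dot z-\dot m\phi,A^{-1}(\dot z-\dot m\phi)\big\ra\le\int\frac{(\dot z-\dot m\phi)^2}{m+\delta}.
\]
Apply It\^o's formula to $\Phi_\delta(z_\eps,m_\eps)$, which vanishes at time $0$. We estimate the three parts of its drift as $\eps\to0$.

The second order terms contribute
\[
\int\big((az)_\eps-(am)_\eps\phi^\eps\big)\Delta\phi^\eps-\int(am)_\eps|\nabla\phi^\eps|^2 .
\]
We drop the last term, which is nonpositive. The first one converges to
\[
\int ar(\phi-r/\delta)\le\tfrac14K\delta\|\phi\|_2^2\le\tfrac12K\Phi_\delta .
\]
The contribution of $e^0$ converges to $\int e^0(r\phi+\frac12m\phi^2)\le K\|r\|_1+K\Phi_\delta$. Finally, $(e^iz)_\eps-(e^im)_\eps\phi^\eps\to e^ir$ in $\ell^2(L^2)$. So the It\^o correction is bounded by a quantity converging to
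\[
\frac12\sum_{i\geq1}\int\frac{(e^ir)^2}{m+\delta}\le K\|r\|_1 .
\]
For fixed $\delta$, all these upper bounds are dominated by a multiple of $\|m\|_2^2$.

\emph{Step 3: conclusion.} Stop at the time $\tau$ when $\int_0^t\|m\|_2^2\,ds$ reaches $N$. Since $\Phi_\delta\ge0$, the local martingale is removed by localization and Fatou's lemma. The integrable function $g_\delta(t)=E[1_{\{t<\tau\}}\Phi_\delta(z(t),m(t))]$ therefore satisfies
\[
g_\delta(t)\le2K\int_0^tg_\delta(s)\,ds+2K\,E\int_0^T\|r\|_1\,ds\quad\text{for a.e. }t.
\]
The last term tends to $0$ with $\delta$, by \eqref{r1} and $|r|\le2m$. Since $g_1\le g_\delta$, Gronwall's lemma gives $g_1=0$ a.e. As $\Phi_1(z,m)>0$ for $z\ne0$, the result follows on letting $N\to\infty$.
\end{proof}

\section{Uniqueness for the porous media equation with rough noise}\label{S5}

The next result extends \cite[Theorem 4.2]{RR}, which assumes $d=1$ and \eqref{Lip}.

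\begin{theo}\label{TP}
Let the $e^i$ satisfy Assumptions \ref{A1} and \ref{A2}. Let $X^1,X^2$ be $L^2$-solutions of \eqref{PME} whose initial values $x_0^1,x_0^2\in\mathcal S'(\R^d)$ differ by a finite measure. Then, for almost every $t$,
\[
E\|X^1(t)-X^2(t)\|_1\le\exp(t\|e^0\|_\infty)\,\|x_0^1-x_0^2\|_{\var}.
\]
In particular \eqref{PME} has at most one $L^2$-solution for each $x_0\in\mathcal S'(\R^d)$.
\end{theo}

\begin{proof}
Set $a=\frac12(\psi(X^1)-\psi(X^2))/(X^1-X^2)$, with $a=0$ where $X^1=X^2$. This field is bounded, nonnegative and progressively measurable, and $X^1-X^2$ solves \eqref{FP}. Apply Theorem \ref{TH}.
\end{proof}

\section{Non-uniqueness under continuous noise}\label{S6}

\begin{theo}\label{TC}
Let $d=1$. There are numbers $\nu_i>0$ and a progressively measurable field $0\le a\le1$ with the following property. For $e^0=0$ and $e^i(\xi)=2^{-i}\cos(\nu_i\xi)$, equation \eqref{FP} with $x_0=0$ has a nonzero $L^2$-solution, and this solution satisfies
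\[
E\int_0^T\!\!\int_\R(1+\xi^2)\,z^2\,d\xi\,dt<\infty .
\]
\end{theo}

\begin{rem}
The bound implies $\int_0^T\|z(t)\|_{\var}^2\,dt<\infty$ a.s., so $z$ meets the integrability requirements of \cite{RR}. The only part of \eqref{Lip} that fails is the summability of $\|(e^i)'\|_\infty^2$.
\end{rem}

We use an iteration in the spirit of convex integration. An approximate solution is driven by finitely many additive Gaussian jumps. Each jump is replaced by the action of a new, rapidly oscillating $e^i$ on a profile which oscillates in phase with it. A suitable coefficient $a$ builds that profile out of new jumps of much smaller total variance.

In this section primes denote $\xi$-derivatives, $\rho=\sqrt{1+\xi^2}$, $\|f\|=\|\rho f\|_2$ and $\|f\|_-=\|\rho f\|_{H^{-1}}$. Let $\TT=\R/\mathbb Z$, identified with $[-\frac12,\frac12)$. If $\|f\|<\infty$ and $Q$ is continuous on $\TT$, then as $L\to0$
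\begin{equation}\label{avg}
\Big\|f\,Q(\cdot/L)-f\int_\TT Q\Big\|_-\to0,\qquad\|f\,Q(\cdot/L)\|^2\to\|f\|^2\int_\TT Q^2 .
\end{equation}
This follows from periodic averaging and Rellich's theorem.

\begin{lemma}\label{Lst}
Let $e^1,\dots,e^k$ satisfy $\sum\|e^i\|_\infty^2\le1$. Let $a$ be progressively measurable, with $0<\kappa\le a\le1$ and with $a',a''$ bounded by deterministic constants. For adapted data that are square integrable for $\|\cdot\|$, the equation
\begin{equation}\label{lin}
dv=[(av)''+f]\,dt+\sum_i(e^iv+g^i)\,dW^i\quad\text{on }[s,t]
\end{equation}
has a unique solution, with continuous paths and $E\sup\|v\|^2<\infty$. With an absolute constant $C$,
\begin{equation}\label{st1}
\sup_{[s,t]}E\|v\|^2\le Ce^{C(1+\|a''\|_\infty)(t-s)}E\Big[\|v(s)\|^2+\int_s^t\Big((t-s)\|f\|^2+\sum_i\|g^i\|^2\Big)\Big].
\end{equation}
If $f=0$, then also
\begin{equation}\label{st2}
E\int_s^t\|v\|^2\le C_{\kappa,T}\,E\Big[\|v(s)\|_-^2+\int_s^t\sum_i\|g^i\|_-^2\Big].
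\end{equation}
\end{lemma}

\begin{proof}
The function $\hat v=\rho v$ solves a linear equation with drift
\[
(a\hat v)''-2(\rho'av)'+\rho''av+\rho f .
\]
This equation is coercive in the triple $H^1\subset L^2\subset H^{-1}$. The variational theory \cite[Chapter 4]{LR} gives existence, uniqueness, continuity and the moment bound. Estimate \eqref{st1} follows from It\^o's formula, Gronwall's lemma and the identity
\[
2\int\rho^2v(av)''=-2\int\rho^2a(v')^2+\int(\rho^2a''+2a)v^2 .
\]
For \eqref{st2}, apply It\^o's formula to $\la\hat v,(\lambda-\Delta)^{-1}\hat v\ra$ with $\lambda=2/\kappa$. The drift contributes at most $-2\kappa\|v\|^2+C_\kappa\|v\|\|v\|_-$. The It\^o correction is at most $\kappa\|v\|^2+2\sum\|g^i\|_-^2$. We conclude by Young's inequality and Gronwall's lemma.
\end{proof}

The next lemma builds the oscillating profile on one period.

\begin{lemma}\label{Lcell}
There are absolute constants $c_*,C>0$ with the following property. Let $n\ge1$, $N=8n$ and $c(y)=\cos(2\pi Ny)$. Let $\Gamma_1,\dots,\Gamma_n$ be independent standard normal variables. Then there are deterministic times $0<s_1<\dots<s_n<s_*$ and a coefficient $A(s,y)$ on $[0,s_*]\times\TT$ such that:
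\begin{enumerate}
\item[(a)] $A$ is piecewise constant in $s$, with values in a finite set of smooth functions $\TT\to(0,1]$, and $A(s,\cdot)$ depends only on those $\Gamma_l$ with $s_l\le s$.
\item[(b)] Let $p$ and $u$ solve $\partial_sv=\partial_y^2(Av)$ with $p(0)=1$ and $u(0)=0$, where $u$ also jumps by the constant $\Gamma_l/n$ at each time $s_l$. Then at time $s_*$
\[
\|p\|_{L^2(\TT)}^2+E\|u\|_{L^2(\TT)}^2\le C,\qquad E\Big(\int_\TT u\Big)^2+E\Big(\int_\TT uc-c_*\Big)^2\le\frac Cn .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_l=\frac14-\frac lN$ if $\Gamma_l>0$, and $r_l=\frac14-\frac lN+\frac1{2N}$ otherwise. These numbers lie in $[\frac18,\frac14)$ and decrease by at least $\frac1{2N}$ at each step. Almost surely $c(\pm r_l)=\operatorname{sgn}\Gamma_l$.

Choose a smooth positive probability density $g\le3$ on $\TT$ which gives mass at most $1/N$ to $[-\frac14,\frac14]$. For each possible value $r$ of the $r_l$, choose a smooth function $0\le b_r\le\frac12$ which is positive exactly on $(-r,r)$. The coefficient runs through the following phases.
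\begin{itemize}
\item First $A=(\min g)/g$, for a time $\theta_0$.
\item For $l=1,\dots,n$, the jump $\Gamma_l/n$ occurs, and then $A=b_{r_l}^2+\kappa$ for a time $\theta_l$.
\item Finally $A=1$, for a time $N^{-2}$.
\end{itemize}
Each phase acts on measures as the Feller semigroup of $dY=\sqrt{2A(Y)}\,dB$, where $B$ is a Brownian motion. We let $\kappa\to0$, and then $\theta_0,\dots,\theta_n\to\infty$ in this order.

The first phase is ergodic with invariant density $g$. For $A=b_r^2$, the diffusion does not move if it starts outside $(-r,r)$. If it starts inside, it is a bounded martingale converging to $\pm r$. In the limit, phase $l$ therefore sweeps the mass in $(-r_l,r_l)$ to the two endpoints. The later sweeps do not move that mass. The last phase is the operator $S=\exp(N^{-2}\partial_y^2)$, which turns weak convergence of measures into convergence in $L^2(\TT)$.

It follows that $p(s_*)$ tends to the image under $S$ of a function bounded by $3$ plus a measure of mass at most $1/N$. This image has bounded $L^2$ norm. Next, $u(s_*)=\frac1n\sum\Gamma_lu_l$, where $u_l$ depends only on the signs of the $\Gamma$'s and tends to
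\[
\bar u_l=S\big[1_{\{|y|\ge r_l\}}+r_l(\delta_{r_l}+\delta_{-r_l})\big].
\]
There are finitely many sign patterns. So we can fix deterministic $\kappa,\theta_0,\dots,\theta_n$ for which $p(s_*)$ and all the $u_l$ are within $1/n$ of their limits in $L^2(\TT)$.

The points $\pm r_l$ are $\frac1{2N}$-separated. By the Gaussian decay of the heat kernel, $\|\frac1n\sum\Gamma_l\bar u_l\|_{L^2}^2\le\frac Cn\sum\Gamma_l^2$. Conservation of mass gives $\int u(s_*)=\frac1n\sum\Gamma_l$. Since $2Nr_l$ is an integer, $c$ has integral zero over $\{|y|\ge r_l\}$. Hence
\[
\int_\TT\Big(\frac1n\sum\Gamma_l\bar u_l\Big)c=\frac{2e^{-4\pi^2}}n\sum r_l|\Gamma_l| .
\]
As $r_l=\frac14-\frac l{8n}+O(1/n)$, part (b) follows with $c_*=\frac38e^{-4\pi^2}\sqrt{2/\pi}$.
\end{proof}

Fix a nonzero function $\zeta\in C_c^\infty(\R)$.

\begin{defi}
A {\bf scheme of order $k\ge0$} consists of the following.
\begin{itemize}
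\item Functions $e^i=2^{-i}\cos(\nu_i\xi)$, $1\le i\le k$.
\item Times $0<t_1<\dots<t_J<T/2$ and positive numbers $\sigma_1,\dots,\sigma_J$.
\item A coefficient $a$ as in Lemma \ref{Lst}. It is a functional of $W^1,\dots,W^k$ and of auxiliary standard normal variables $G_1,\dots,G_J$, all mutually independent. It is progressively measurable for the filtration generated by $W^1,\dots,W^k$ and the processes $G_j1_{\{t\ge t_j\}}$.
\end{itemize}
The solution $z$ of the scheme starts from $0$, jumps by $\sigma_jG_j\zeta$ at time $t_j$, and between these times satisfies
\begin{equation}\label{sch}
dz=(az)''dt+\sum_{i\le k}e^iz\,dW^i .
\end{equation}
The {\bf defect} of the scheme is $D=(\sum\sigma_j^2)^{1/2}$.
\end{defi}

For $h$ smaller than $t_1$ and than all the gaps $t_{j+1}-t_j$, we can realize the scheme by taking
\begin{equation}\label{real}
G_j=h^{-1/2}\big(W^{k+1}_{t_j}-W^{k+1}_{t_j-h}\big).
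\end{equation}
Then $a$ and $z$ are progressively measurable for $(\mathcal F_t)$. The joint law of $W^1,\dots,W^k$, the $G_j$ and $z$ does not depend on $h$.

\begin{prop}\label{Pit}
Consider a scheme of order $k$ with defect $D$, and let $\eps>0$. There are $h>0$ and a scheme of order $k+1$, with the same $e^1,\dots,e^k$ and with defect at most $\eps$, whose solution $\tilde z$ satisfies
\[
E\int_0^T\|\tilde z-z\|^2dt\le C4^kD^2+\eps^2,\qquad E\int_{T/2}^T\|\tilde z-z\|^2dt\le\eps^2 .
\]
Here $z$ is realized by \eqref{real}, and $C$ depends only on $\zeta$.
\end{prop}

\begin{proof}
\emph{Step 1: the new scheme.} For small $h$ put
\[
\omega=2^{-k-1},\qquad\gamma_j=\frac{\sigma_j}{c_*\omega\sqrt h},\qquad n=\lceil h^{-2}\rceil .
\]
For each $j$ take an independent copy $(\Gamma_{j,l})_l,A_j,p_j,u_j$ of the objects in Lemma \ref{Lcell}. The $\Gamma_{j,l}$ are the new auxiliary variables. For small $L>0$ put $e^{k+1}(\xi)=\omega c(\xi/L)$ and $b_j=t_j-h-s_*L^2$, and define
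\[
\tilde a(t,\xi)=\begin{cases}A_j\big((t-b_j)/L^2,\xi/L\big),&b_j\le t<t_j-h,\\ L^3,&t_j-h\le t<t_j,\\ a(t,\xi),&\text{at all other times.}\end{cases}
\]
The old jumps are removed. The new jumps are $\gamma_j\Gamma_{j,l}\zeta/n$, at the times $b_j+s_lL^2$. By \eqref{real} this is a scheme of order $k+1$. Its squared defect is $\sum\gamma_j^2/n=O(h)$.

In the estimates below we may regard the $\Gamma_{j,l}$ as known at time $0$. For $t\in[t_j-h,t_j]$ write $B^i_t=W^i_t-W^i_{t_j-h}$ and
\begin{align*}
\cE_j(t,\xi)&=\exp\sum_{i\le k}\Big(e^i(\xi)B^i_t-\tfrac12e^i(\xi)^2(t-t_j+h)\Big),\\
\cH_j(t,y)&=\exp\Big(\omega c(y)B^{k+1}_t-\tfrac12\omega^2c(y)^2(t-t_j+h)\Big),
\end{align*}
\[
\alpha_j=\int_\TT p_j(s_*)\,\cH_j(t_j),\qquad\beta_j=\gamma_j\int_\TT u_j(s_*)\,\cH_j(t_j).
\]
We define an intermediate process $\bar z$, which does not depend on $L$, outside the intervals $(t_j-h,t_j)$. It starts from $0$, solves \eqref{sch} with the old coefficient $a$, and satisfies
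\begin{equation}\label{bar}
\bar z(t_j)=\cE_j(t_j)\big(\alpha_jZ_j+\beta_j\zeta\big),\qquad Z_j:=\bar z(t_j-h).
\end{equation}
The three objects $Z_j$, $\cE_j$ and $(p_j,u_j,\cH_j)$ are independent.

\emph{Step 2: the limit $L\to0$ for fixed $h$.} We prove by induction on $j$ that
\begin{equation}\label{ind}
E\|\tilde z(t_j)-\bar z(t_j)\|_-^2\to0 .
\end{equation}
This is trivial at $t_0=0$. Suppose it holds at $t_{j-1}$. On $[t_{j-1},b_j]$, the difference $v=\tilde z-\bar z$ solves \eqref{lin} with the old $a$ and with $e^1,\dots,e^{k+1}$. The only forcing term is $g^{k+1}=e^{k+1}\bar z$. By \eqref{avg} and \eqref{st2},
\begin{equation}\label{off}
E\int_{t_{j-1}}^{b_j}\|\tilde z-\bar z\|^2dt\to0 .
\end{equation}
Apply \eqref{st1} on $[s,b_j]$ and average over $s\in[b_j-\lambda,b_j]$. This shows that $\limsup E\|v(b_j)\|^2=O(\lambda)$ for small $\lambda>0$. Hence $E\|\tilde z(b_j)-Z_j\|^2\to0$.

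On $[b_j,t_j]$ we compare $\tilde z$ with
\[
V(t,\xi)=\begin{cases}Z_j(\xi)\,p_j\big(\frac{t-b_j}{L^2},\frac\xi L\big)+\gamma_j\zeta(\xi)\,u_j\big(\frac{t-b_j}{L^2},\frac\xi L\big),&t\le t_j-h,\\[3pt]
\cE_j(t,\xi)\,\cH_j(t,\xi/L)\,V(t_j-h,\xi),&t\ge t_j-h.\end{cases}
\]
We claim that
\begin{equation}\label{two}
\sup_{[b_j,t_j]}E\|\tilde z-V\|^2\to0 .
\end{equation}
We have $\|\tilde a''\|_\infty=O(L^{-2})$ during a time $s_*L^2$, and $\tilde a''=0$ afterwards. So the constant in \eqref{st1} is bounded uniformly in $L$ on each of the two subintervals. Thus $\tilde z$ is a Lipschitz function of $\tilde z(b_j)$ in mean square, uniformly in $L$. Likewise $V$ is a uniformly Lipschitz function of $Z_j$. By density and the mean square continuity of $\bar z$, it suffices to prove \eqref{two} in a special case. In that case $\tilde z(b_j)=Z_j$, and this variable takes finitely many values in $C_c^\infty$ and is measurable at a fixed time before $t_j-h$.

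Then $V$ is adapted and has the same jumps as $\tilde z$. On the first subinterval, the terms of order $L^{-2}$ cancel by the equations for $p_j$ and $u_j$. So between jumps $V$ solves \eqref{lin} with coefficient $\tilde a$ and with forcing terms $f=O(L^{-1})$ and $g^i=-e^iV=O(1)$, the sizes being measured by $(E\|\cdot\|^2)^{1/2}$. This subinterval has length $s_*L^2$, so \eqref{st1} gives an error $O(L)$. On the second subinterval, $V$ solves \eqref{lin} with $g^i=0$ and $f=-L^3V''=O(L)$. This proves \eqref{two}.

By \eqref{avg} and dominated convergence, $E\|V(t_j)-\bar z(t_j)\|_-^2\to0$. This completes the induction for \eqref{ind}. The analogue of \eqref{off} on $[t_J,T]$ follows as before. Moreover $E\|V(t)\|^2\le e^hE\|V(t_j-h)\|^2$ on the second subinterval. So \eqref{two}, \eqref{avg} and Lemma \ref{Lcell} give
\begin{equation}\label{on}
\limsup_{L\to0}E\int_{b_j}^{t_j}\|\tilde z\|^2dt\le Ch\big(E\|Z_j\|^2+\gamma_j^2\big).
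\end{equation}

\emph{Step 3: the limit $h\to0$.} We have
\[
\cH_j(t_j,y)=1+\omega\sqrt h\,G_jc(y)+R_j(y),\qquad\sup_yE\,R_j(y)^2=O(h^2),
\]
and $\cH_j$ is independent of $(p_j,u_j)$. Since $\int p_j=1$, it follows that $E(\alpha_j-1)^2=O(h)$. Furthermore, with $u_j$ evaluated at time $s_*$,
\[
\beta_j-\sigma_jG_j=\gamma_j\int_\TT u_j+\sigma_jG_j\Big(\frac1{c_*}\int_\TT u_jc-1\Big)+\gamma_j\int_\TT u_jR_j .
\]
By Lemma \ref{Lcell} and the choice of $n$, this has mean square $O(h)$. Also $\sup_\xi E(\cE_j(t_j,\xi)-1)^2=O(h)$. So \eqref{bar} and independence give
\[
E\|\bar z(t_j)-\bar z(t_j-h)-\sigma_jG_j\zeta\|^2=O(h)\big(1+E\|Z_j\|^2\big).
\]
On the other hand, $E\|z(t_j)-z(t_j-h)-\sigma_jG_j\zeta\|^2\to0$, because $z$ has a law independent of $h$ and is mean square continuous between jumps. By induction on $j$ and \eqref{st1}, we obtain $E\|\bar z(t)-z(t)\|^2\to0$, uniformly for $t$ outside the intervals $(t_j-h,t_j)$. In particular $E\|Z_j\|^2$ stays bounded.

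Finally, $\sum_jh\gamma_j^2=4^{k+1}c_*^{-2}D^2$ and $t_J<T/2$. In view of \eqref{off} and \eqref{on}, it remains to choose first $h$ and then $L$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Start from the scheme of order $0$ with $a=1$, $J=1$, $t_1=T/4$ and $\sigma_1=1$. Its solution $z^0$ satisfies $M^2:=E\int_{T/2}^T\|z^0\|^2dt>0$. Apply Proposition \ref{Pit} for $k=0,1,\dots$, with $\eps_k=4^{-k-1}M$. We obtain widths $h_k$, coefficients $a^k$, solutions $z^k$ and defects $D_k$, with $D_{k+1}\le\eps_k$.

Realize the $k$-th scheme by \eqref{real} with $h=h_k$. Then $z^k$ is a functional of $W^1,\dots,W^{k+1}$. The later choice of $h_{k+1}$ does not affect the joint law of $(z^k,z^{k+1})$, so all the estimates hold simultaneously.

Since $\sum(2^kD_k+\eps_k)<\infty$, the $z^k$ converge in the norm $(E\int_0^T\|\cdot\|^2dt)^{1/2}$ to a progressively measurable field $z$. Since $\sum\eps_k=M/3$, this limit is nonzero on $[T/2,T]$. Along a subsequence, $a^k$ converges weakly-$*$ to a progressively measurable field $0\le a\le1$. Then $a^kz^k\to az$ weakly in $L^2$, and the stochastic integrals converge in mean square. At any time, the sum of the past jumps of $z^k$ has mean square at most $D_k^2\|\zeta\|^2$, which tends to $0$. Hence $z$ satisfies Definition \ref{D} with $x_0=0$.
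\end{proof}

\section{Non-uniqueness below the exponent two}\label{S7}

\begin{theo}\label{TI}
Let $d\ge1$ and $\mu=0$. There are a Borel function $a:[0,T]\times\R^d\to\{0,1\}$ and a probability density $x_0\in C_c^\infty(\R^d)$ for which \eqref{FP} has two different distributional solutions. Both are weakly continuous curves of probability measures supported in a fixed ball, and both have densities in $L^p([0,T]\times\R^d)$ for every $p\in[1,2)$.
\end{theo}

We use convex integration \cite{MS} with staircase laminates, as in \cite{AFS}. Spatial and temporal splittings of the kind below are also used in \cite{DL}. The additional task here is to construct two solutions together, with the same coefficient, while keeping both nonnegative.

A \emph{state} is a pair $X=(m,q)\in\R^2\times\R^2$. The vector $m$ holds the values of the two solutions, and we aim at $q=am$. Let $|\cdot|$ be the $\ell^1$ norm. For $0<\gamma<1$ put
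\[
\cC_\gamma=\{v\in\R^2:|v_1-v_2|<\gamma(v_1+v_2)\},\qquad\cU_\gamma=\{(m,q):q\in\cC_\gamma,\ m-q\in\cC_\gamma\}.
\]
These sets are open and convex, and vectors in $\cC_\gamma$ have positive components. We measure the distance from our aim by
\[
J_p(X)=|m|^{p-1}\min(|q|,|m-q|).
\]
A \emph{splitting} replaces an atom of a measure by two atoms with the same total mass and barycentre, which differ only in $m$ or only in $q$. A \emph{laminate} is obtained from a Dirac mass by finitely many splittings.

\begin{lemma}\label{Llam}
Let $0<\gamma<\gamma'<1$ and $1<p\le p'<2$. There is a constant $C=C(\gamma,\gamma',p,p')$ such that, for every $X\in\cU_\gamma$ and $\eps>0$, some laminate $\nu$ with barycentre $X$ and atoms in $\cU_{\gamma'}$ satisfies
\[
\int J_{p'}\,d\nu<\eps,\qquad\int|Y-X|^p\,\nu(dY)\le CJ_p(X).
\]
\end{lemma}

\begin{proof}
Fix $\lambda\in(2^{p'-1},2)$. Then fix $\rho\in(0,\frac14)$ so small that $v-v'\in\cC_{\gamma'}$ whenever $v\in\cC_\gamma$ and $|v'|\le\rho(1+\frac1{2-\lambda})|v|$. At first we also allow \emph{terminal} atoms, meaning those with $q=0$ or $q=m$. On them $J_{p'}$ vanishes.

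If $|q|<\rho|m|$, split $q$ into $0$ and $q_0=\rho|m|q/|q|$, and put $m_0=m$. Otherwise split $m$ into $q$ and $m_0=q+\theta(m-q)$, where $\theta\ge1$ is chosen so that $|q|=\rho|m_0|$, and put $q_0=q$. In both cases $m_0,q_0\in\cC_\gamma$ and $|q_0|=\rho|m_0|$. The weight $P_0$ of $X_0=(m_0,q_0)$ is $|q|/(\rho|m|)$ in the first case and $|m-q|/|m_0-q|$ in the second. In both cases $P_0|m_0|^p\le CJ_p(X)$, and the terminal atom $Y$ satisfies $|Y-X|^p\le CJ_p(X)$.

Given $X_j=(m_j,q_j)$, split $m_j$ into $q_j$ and $m_{j+1}=2m_j-q_j$, with equal weights. Then, in the state $(m_{j+1},q_j)$, split $q_j$ into $0$ and $q_{j+1}=\lambda q_j$. We get
\[
q_j=\lambda^jq_0,\qquad m_j=2^j\Big(m_0-\frac12\sum_{i<j}(\lambda/2)^iq_0\Big).
\]
By the choice of $\rho$, all non-terminal states lie in $\cU_{\gamma'}$. The weight of $X_j$ is $P_0(2\lambda)^{-j}$. The atoms produced from $X_j$ in one step have norm at most $C2^j|m_0|$. Hence, wherever we stop,
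\[
\int|Y-X|^p\,\nu(dY)\le CJ_p(X)+CP_0|m_0|^p\sum_j(2^{p-1}/\lambda)^j\le CJ_p(X).
\]
If we stop at $X_j$, then $\int J_{p'}\,d\nu\le C|m_0|^{p'}(2^{p'-1}/\lambda)^j$, which is less than $\eps$ for large $j$.

Finally, move each terminal atom slightly towards the other endpoint of its splitting, and adjust the weights. All atoms then lie in $\cU_{\gamma'}$, and both integrals change arbitrarily little.
\end{proof}

\begin{lemma}\label{Lreal}
Let $\nu$ be a laminate with barycentre $X$, let $B\subset\R^{1+d}$ be an open box, and let $\eps>0$. There is $v\in C_c^\infty(B;\R^2)$ with the following properties. The values of $X+(\Delta v,\partial_tv)$ lie within $\eps$ of the convex hull of the atoms of $\nu$. Each atom is attained on a finite union of boxes whose relative measure in $B$ is within $\eps$ of the weight of that atom.
\end{lemma}

\begin{proof}
For one splitting in a direction $b\in\R^2$, take $v=n^{-2}\chi\,h(n\xi_1)b$ if $m$ is split, and $v=n^{-1}\chi\,h(nt)b$ if $q$ is split. Here $0\le\chi\le1$ is a cutoff equal to $1$ on a box filling most of $B$. The function $h$ is smooth and periodic. Its derivative $h''$, respectively $h'$, stays between the two required values and equals them outside short transition intervals. The remaining terms in $(\Delta v,\partial_tv)$ are $O(1/n)$, and they vanish where $\chi$ is locally equal to $1$. So a large $n$ works. For further splittings, repeat the construction in the boxes where the relevant atom is attained.
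\end{proof}

\begin{proof}[Proof of Theorem \ref{TI}]
Let $B_1$ be the open unit ball and $\mathcal O=(0,T)\times B_1$. Take a probability density $x_0\in C_c^\infty$ which is positive on $\overline{B_1}$. Take also a smooth function $b\ge0$ which is positive exactly on $B_1$. To a smooth $\R^2$-valued function $v_k$ we associate
\[
X_k=(m_k,q_k)=\big(x_0(1,1)+\Delta v_k,\ \partial_tv_k\big).
\]
Start with $v_0=\sigma t\,b(\xi)(1,2)$. For small $\sigma>0$, the field $X_0$ takes values in $\cU_{1/2}$ on $\mathcal O$.

Fix $1<p_k\uparrow2$ and $\frac12=\gamma_0<\gamma_1<\dots<1$. Let $C_k\ge1$ be the constant of Lemma \ref{Llam} for $(\gamma_k,\gamma_{k+1},p_k,p_{k+1})$. We construct $v_{k+1}\in v_k+C_c^\infty(\mathcal O;\R^2)$ such that $X_{k+1}\in\cU_{\gamma_{k+1}}$ on $\mathcal O$ and
\begin{equation}\label{iter}
\int_{\mathcal O}J_{p_{k+1}}(X_{k+1})\le\frac{4^{-k-1}}{C_{k+1}},\qquad\int_{\mathcal O}|X_{k+1}-X_k|^{p_k}\le2C_k\int_{\mathcal O}J_{p_k}(X_k).
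\end{equation}
At each point of $\mathcal O$, apply Lemma \ref{Llam} to the value of $X_k$. On every sufficiently small cube centred at that point, add to $v_k$ the function given by Lemma \ref{Lreal}. By the continuity of $X_k$, the new values stay in $\cU_{\gamma_{k+1}}$. The mean of $J_{p_{k+1}}$ over the cube is as small as prescribed. Since $J_{p_k}>0$ on $\cU_{\gamma_k}$, the second inequality in \eqref{iter} holds on the cube. By Vitali's covering theorem, finitely many disjoint such cubes cover $\mathcal O$ up to a set of arbitrarily small measure. On that set we leave the bounded field $X_k$ unchanged. This gives \eqref{iter}.

By \eqref{iter}, $\|X_{k+1}-X_k\|_{L^{p_k}}\le2^{1-k}$ for $k\ge1$. So $X_k$ converges to some $(m,q)$ in $L^p$, for every $p<2$. Since $J_p\ge\min(|q|,|m-q|)^p$, almost everywhere in $\mathcal O$ we have $q=0$ or $q=m$. Outside $\mathcal O$ we have $q=0$ a.e. Setting $a=1_{\{q\ne0\}}$, we obtain $q=am$ a.e.

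The functions $v_k(t)=\int_0^tq_k\,ds$ converge in $C([0,T];L^1)$ to $v(t)=\int_0^tam\,ds$. Put $z^i(t)=x_0+\Delta v^i(t)$ for $i=1,2$. For each $t$, this is the distributional limit of the probability densities $m_k^i(t)$, which are supported in a fixed ball. So $z^i$ is a weakly continuous curve of probability measures. It has density $m^i$ on $[0,T]\times\R^d$, and it solves \eqref{FP}. Finally $v(T)=v_0(T)$, so that $z^2(T)-z^1(T)=\sigma T\Delta b\ne0$.
\end{proof}

\end{document}
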